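\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\sS{\mathcal{S}}
\newcommand\sA{\mathcal{A}}
\newcommand\sB{\mathcal{B}}
\newcommand\sC{\mathcal{C}}
\newcommand\sE{\mathcal{E}}
\newcommand\sH{\mathcal{H}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\wX{\widetilde{X}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Repeated Indices and the GUE Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagarias and Rodgers, and independently Tao, showed that sums of band-limited functions over distinct zeros cannot separate the GUE Hypothesis from the Alternative Hypothesis. We show that when the indices are allowed to repeat, the mean squares of such sums characterize the sine process. An upper bound for these mean squares already suffices.

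As a consequence, the Riemann Hypothesis and the GUE Hypothesis together are equivalent to the statement that certain explicit long Dirichlet polynomials have mean square given by their diagonal terms alone. No off-diagonal main term occurs. It is enough to bound the mean square by the diagonal times a factor growing subexponentially in the number of prime factors.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question: what has to be known about the primes in order to exclude the Alternative Hypothesis, and with it every other rival to the GUE Hypothesis? Lagarias and Rodgers \cite{LR} showed that the correlations of zeta zeros established so far are not enough. To go further one must evaluate mean values of long Dirichlet polynomials. In the usual approach these have off-diagonal main terms, which become more complicated as the length grows.

We show that none of these terms has to be evaluated. There is an explicit family of Dirichlet polynomials whose off-diagonal terms are negligible if and only if the Riemann Hypothesis and the full GUE Hypothesis both hold. Moreover both hypotheses follow from a one-sided estimate with a large constant. The precise statement is Theorem \ref{thm:zeta}. It is an equivalence: we do not prove the estimate, and we do not disprove the Alternative Hypothesis.

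The main step is a theorem about point processes, Theorem \ref{thm:pp}. It is a converse to the Bernstein--Szeg\H{o} identity for Toeplitz determinants, and gives a new characterization of the sine process.

\section{Local Distribution of Zeta Zeros}

We write $e(z)=e^{2\pi i z}$ and $\hat g(u)=\int g(x)e(-ux)\,dx$. The \emph{spectrum} of $g$ is the support of $\hat g$. Throughout, $L=\log T$.

\subsection{GUE Hypothesis}
Assume the Riemann Hypothesis (RH), and list the nontrivial zeros $\frac12+i\gamma_j$ with multiplicity. For $t$ uniformly distributed in $[0,T]$, let $X_T$ be the random configuration with points
$$
x_j=(\gamma_j-t)\frac{L}{2\pi}.
$$

\begin{conj}[GUE Hypothesis]
For every $n\ge1$ and every Schwartz function $\varphi$ on $\RR^n$,
\begin{equation}\label{GUE}
\lim_{T\to\infty}\EE\sum_{\substack{j_1,\dots,j_n\\ \mathrm{distinct}}}\varphi(x_{j_1},\dots,x_{j_n})
=\int_{\RR^n}\varphi(x)\det_{1\le i,j\le n}\Big[\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\Big]\,d^nx .
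\end{equation}
\end{conj}

The determinants are the correlation functions of the \emph{sine process}. Other normalizations of the conjecture are compared in \cite{AR}. By work of Montgomery \cite{Mo}, Hejhal \cite{He}, and Rudnick and Sarnak \cite{RS}, RH implies \eqref{GUE} when $\hat\varphi$ is supported in $|u_1|+\dots+|u_n|<2$.

\subsection{The Alternative Hypothesis}
The Alternative Hypothesis asserts that normalized gaps between zeros lie close to positive multiples of $\frac12$. It arose from the study of Landau--Siegel zeros; see \cite{CI}. Lagarias and Rodgers \cite{LR} and Tao \cite{Ta} constructed a point process with gaps in $\frac12\mathbb Z$ that satisfies \eqref{GUE} whenever $\hat\varphi$ is supported in $[-1,1]^n$. Recently Bondarenko and Heap \cite{BH}, on RH, and Durkan and Pearce-Crump \cite{DP}, unconditionally, proved that the lower limit of the normalized gaps is at most $\frac12$. The example shows that the known correlations cannot give a smaller constant.

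\subsection{Arithmetic forms of the GUE Hypothesis: what is known}
On RH, Goldston and Montgomery \cite{GM} showed that a strong form of the case $n=2$ is equivalent to a formula for the variance of primes in short intervals. Rodgers \cite{Ro24} gave an arithmetic equivalent for all $n$, again on RH. Bogomolny and Keating \cite{BK} derived all the correlations heuristically from the Hardy--Littlewood conjectures, and Conrey and Snaith \cite{CS} derived them from the Ratios Conjecture. In each case the input is an asymptotic formula with off-diagonal main terms.

Two earlier ideas are close to ours. For polynomials over a large finite field, Rodgers \cite{Ro18} split an arithmetic function into a regular part and an oscillating part. Only the second contributes to the variance in short intervals, and it does so through its diagonal. Keating and M\"uller \cite{KM} obtained the full pair correlation heuristically by combining a functional equation with the diagonal approximation. A different characterization of the sine process, by loop equations, was recently proved by Bourgade and Huang \cite{BoH}.

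\section{Main Results}

Let $\sS_+$ be the algebra of functions $g$ with $\hat g\in C_c^\infty(0,\infty)$. Let $\sB\subset\sS_+$ consist of those with $\hat g\in C_c^\infty(0,1)$. Take commuting symbols $p(g)$, linear in $g\in\sS_+$, and define polynomials $h_k(g)$ in these symbols by
\begin{equation}\label{hk}
\sum_{k\ge0}h_k(g)\tau^k=\exp\Big(\sum_{r\ge1}\frac{\tau^r}{r}\,p(g^r)\Big).
\end{equation}
Put
$$
\sA_K=\operatorname{span}\{h_k(g):\ g\in\sB,\ 0\le k\le K\},\qquad \sA=\bigcup_K\sA_K .
$$
We evaluate an element $F\in\sA$ in three ways.

\emph{On a configuration $X=(x_j)$.} Set $p(g)=\sum_j g(x_j)$ and call the result $F(X)$. Then
$$
h_k(g)(X)=\sum_{j_1\le j_2\le\dots\le j_k}g(x_{j_1})\cdots g(x_{j_k}).
$$
With strict inequalities this would be one of the band-limited sums of \cite{LR}.

\emph{On a Gaussian field.} Let $\sH$ be the completion of $\sS_+$ for the inner product
$$
\langle f,g\rangle=\int_0^\infty u\,\hat f(u)\overline{\hat g(u)}\,du .
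$$
Let $p(f)$, $f\in\sH$, be centered complex Gaussians with $\EE\,p(f)\overline{p(g)}=\langle f,g\rangle$ and $\EE\,p(f)p(g)=0$. We write $\|F\|$ for the $L^2$ norm of the resulting random variable.

\emph{On the primes.} Take for $p(g)$ the sum
$$
P_g(t)=-\frac1L\sum_m\frac{\Lambda(m)}{m^{1/2+it}}\,\hat g\Big(\frac{\log m}{L}\Big).
$$
The result is a Dirichlet polynomial
$$
F_T(t)=\sum_m\frac{a_{F,T}(m)}{m^{1/2+it}} .
$$
If $F\in\sA_K$, it is supported on integers $m\le T^K$ with at most $K$ distinct prime factors. For example, with $u_m=\log m/L$, the coefficients of $h_2(g)$ are
$$
\frac1{2L^2}\sum_{m_1m_2=m}\Lambda(m_1)\Lambda(m_2)\hat g(u_{m_1})\hat g(u_{m_2})
-\frac1{2L}\Lambda(m)\,(\hat g*\hat g)(u_m).
$$
The two terms cancel on average. A similar cancellation occurs for every $k$; see \eqref{onepole}.

Our main result is the following. It has no standing hypothesis.

\begin{thm}\label{thm:zeta}
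The following statements are equivalent.
\begin{enumerate}
\item[(a)] The Riemann Hypothesis and the GUE Hypothesis are both true.
\item[(b)] For every fixed $F\in\sA$, as $T\to\infty$,
$$
\frac1T\int_0^T|F_T(t)|^2\,dt=\sum_m\frac{|a_{F,T}(m)|^2}{m}+o(1).
$$
\item[(c)] There are constants $C_K\ge1$ with $\log C_K=o(K)$ such that for every $K$ and every fixed $F\in\sA_K$, as $T\to\infty$,
$$
\frac1T\int_0^T|F_T(t)|^2\,dt\le C_K\sum_m\frac{|a_{F,T}(m)|^2}{m}+o(1).
$$
\end{enumerate}
\end{thm}

No uniformity in $F$ is required of the error terms. When $F_T$ has length $o(T)$, statement (b) is the classical mean value theorem.

Theorem \ref{thm:zeta} rests on a result about point processes, which are allowed to have multiple points. We say that a point process on $\RR$ has \emph{density one} if it is translation invariant, the number of its points in $[0,1]$ has finite moments of all orders, and $\#(X\cap(0,R])/R\to1$ in $L^2$ as $R\to\infty$.

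\begin{thm}\label{thm:pp}
The sine process satisfies $\EE|F(X)|^2=\|F\|^2$ for all $F\in\sA$. Conversely, let $X$ be a point process of density one, and suppose that
\begin{equation}\label{hyp}
\EE|F(X)|^2\le C_K\|F\|^2\qquad\text{for all $K$ and all }F\in\sA_K,
\end{equation}
where $C_K\ge1$ and $\log C_K=o(K)$. Then $X$ is the sine process.
\end{thm}

The first assertion is a scaling limit of the Bernstein--Szeg\H{o} identity, and is proved in Appendix \ref{app}. The converse is the new part.

\section{Point processes}

\subsection{Outline of approach}
Throughout this section $X$ has density one and satisfies \eqref{hyp}. We first reduce to $C_K=1$ by a tensor power argument. Evaluation on $X$ then extends to a contraction $J$ on the Gaussian closure of $\sA$. The range of $J$ contains the products $\prod_j1/E(x_j)$, where $E$ is band-limited and has no zeros in the closed upper half-plane. By Lagrange interpolation at the zeros of $E$, we show that the range is stable under multiplication by certain unimodular functions of $X$. These functions determine $X$, and for their joint law an upper bound forces equality.

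\subsection{Removing the constants}

\begin{lem}\label{lem:tensor}
We have $\EE|F(X)|^2\le\|F\|^2$ for all $F\in\sA$.
\end{lem}

\begin{proof}
For $g_1,\dots,g_k\in\sB$ put
$$
h(g_1,\dots,g_k)=\sum_{\sigma\in S_k}\ \prod_{\text{cycles $c$ of $\sigma$}}p\Big(\prod_{i\in c}g_i\Big).
$$
This is symmetric and multilinear, and equals $k!\,h_k(g)$ on the diagonal. By polarization it lies in $\sA_k$.

Divide the $g_i$ into $n$ groups, translate the $a$th group by $y_a$, and let $\min_{a\ne b}|y_a-y_b|\to\infty$. A cycle meeting two groups gives a factor $p(f)$ with $\langle f,f\rangle\to0$ and $\sum_m\sup_{[m,m+1]}|f|\to0$. This factor tends to zero in every $L^r$, $r<\infty$, both on $X$ and on the Gaussian field. All other factors stay bounded in every $L^r$. The permutations with no such cycle contribute the product of the functions $h$ of the separate groups.

Now let $F\in\sA_K$, and let $F^y$ denote its translate by $y$. By the above, $F^{y_1}\cdots F^{y_n}$ differs from an element of $\sA_{nK}$ by $o(1)$ in both $L^2$ norms. The Gaussian covariances between different groups tend to zero, so $\|F^{y_1}\cdots F^{y_n}\|\to\|F\|^n$. Hence
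$$
\EE\prod_{a=1}^n|F^{y_a}(X)|^2\le C_{nK}\|F\|^{2n}+o(1).
$$
The left side is bounded uniformly in the $y_a$. Averaging over $[0,R]^n$, and using translation invariance and Jensen's inequality, we get
$$
\big(\EE|F(X)|^2\big)^n\le\limsup_{R\to\infty}\EE\Big(\frac1R\int_0^R|F^y(X)|^2dy\Big)^n\le C_{nK}\|F\|^{2n}.
$$
Take $n$th roots and let $n\to\infty$.
\end{proof}

Let $\sC$ be the closure of $\sA$ in the Gaussian $L^2$ space. By the lemma, $F\mapsto F(X)$ extends to a linear contraction $J$ from $\sC$ to the square-integrable functions of $X$.

\subsection{An entire function attached to the configuration}
Let $\mu$ be the spectral measure of $X$ (see \cite[Sec.~8.2]{DV}), so that $\sum_jf(x_j)$ has variance $\int|\hat f|^2d\mu$ for Schwartz $f$. The measure $\mu$ is symmetric and has bounded mass on unit intervals. It has no atom at $0$, because $X$ has density one. Lemma \ref{lem:tensor} with $F=p(g)$ therefore gives $d\mu\le|u|\,du$ on $(-1,1)$. Thus
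\begin{equation}\label{var}
\EE\Big|\sum_jf(x_j)-\int f\Big|^2\ll\int_{-1}^1|u||\hat f(u)|^2du+\sum_{m\ge1}\ \sup_{m\le|u|\le m+1}|\hat f(u)|^2 .
\end{equation}

Let $S(x)=\#(X\cap(0,x])-x$ for $x\geq 0$, and $S(x)=-\#(X\cap(x,0])-x$ for $x<0$. Applying \eqref{var} to mollified indicator functions gives $\EE S(x)^2\ll\log(2+|x|)$. So $\sum_m(1+|m|)^{-6/5}\sup_{[m,m+1]}S^2$ has finite mean, and almost surely
\begin{equation}\label{Sbound}
S(x)\ll(1+|x|)^{3/5}.
\end{equation}

Fix a band-limited Schwartz function $\chi$ with $\chi(0)=1$, and define the centered sum
$$
\wX(f)=\lim_{R\to\infty}\Big(\sum_jf(x_j)\chi(x_j/R)-\int f(x)\chi(x/R)\,dx\Big)
$$
as a limit in probability. It exists in each of the following cases.
\begin{enumerate}
\item If $f\in L^1$, then $\EE|\wX(f)|\le2\|f\|_1$.
\item If $f\in L^2$ has compact spectrum in $(-1,1)$, then by \eqref{var} we have $\EE|\wX(f)|^2\ll\int|u||\hat f|^2\le\|f\|_2^2$.
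\item If $f\ll(1+|x|)^{-1}$ and $f'\ll(1+|x|)^{-2}$, then by \eqref{Sbound} we have $\wX(f)=-\int Sf'$.
\end{enumerate}

For the sine process, the entire function in the next lemma is, up to normalization, the one introduced in \cite{CNN}.

\begin{lem}\label{lem:xi}
Almost surely the limit
$$
\Pi(z)=\lim_{R\to\infty}\prod_{|x_j|\le R}\frac{x_j-z}{x_j+i}
$$
exists locally uniformly on $\mathbb C$. The function $\xi(z)=e^{-\pi i(z+i)}\Pi(z)$ has the following properties.
\begin{enumerate}
\item[(i)] If $\im z<0$ and $\im z'<0$, then $\xi(z)/\xi(z')=\exp\wX\big(\log\frac{x-z}{x-z'}\big)$.
\item[(ii)] We have $|\xi(z)e(z)|=|\xi(\bar z)|$. In each half-plane $\im z\le A$, almost surely $\xi(z)\ll\exp(C|z|^{2/3})$, with random constants.
\item[(iii)] As $\delta\to0^+$, we have $\delta\int_\RR|\xi((s-i)/\delta)|\exp(-|s|^{3/4})\,ds\to0$ in probability.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{Sbound}, the symmetric sum $\sum(x_j+i)^{-1}$ converges, and so does $\sum|x_j+i|^{-2}$. Hence the product converges. For $\im z<0$, the symmetric integral over $\RR$ of $\log\frac{x-z}{x+i}$ equals $\pi i(z+i)$, as one sees by differentiating in $z$. Partial integration then gives
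\begin{equation}\label{logxi}
\log\xi(z)=-\int_\RR S(x)\Big(\frac1{x-z}-\frac1{x+i}\Big)dx\qquad(\im z<0).
\end{equation}
This proves (i). With \eqref{Sbound} it also gives the growth bound for $\im z\le-1$. Since $|\Pi(s+iy)|$ is an even function of $y$, increasing for $y\ge0$, the rest of (ii) follows.

For $z,z'$ in the lower half-plane, Frullani's integral gives
\begin{equation}\label{frullani}
\log\frac{x-z}{x-z'}=\int_0^\infty\frac{e(-uz')-e(-uz)}{u}\,e(ux)\,du .
\end{equation}
This function and its $z$-derivative are each the sum of a function of type (2) and a Schwartz function, so \eqref{var} applies to them. For $0<\delta<1$ put $\lambda_\delta(s)=\log\xi((s-i)/\delta)-\log\xi(-i/\delta)$. We obtain, uniformly in $\delta$,
$$
\EE|\lambda_\delta(s)|^2\ll\log(2+|s|),\qquad \EE|\lambda_\delta'(s)|^2\ll1,\qquad \EE|\log\xi(-i/\delta)|^2\ll\log(2/\delta).
$$
Summing the first two bounds over unit intervals shows that $B_\delta=\sup_s|\lambda_\delta(s)|(1+|s|)^{-3/5}$ satisfies $\EE B_\delta^2\ll1$. The third shows that $\delta\,\xi(-i/\delta)\to0$ in probability. The expression in (iii) is at most
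$$
\delta\,|\xi(-i/\delta)|\int_\RR\exp\big(B_\delta(1+|s|)^{3/5}-|s|^{3/4}\big)\,ds,
$$
and the last integral is bounded in probability.
\end{proof}

\subsection{Reciprocals of band-limited functions}
Let $\sE$ be the set of entire functions $E=1+g$ such that $g\in L^2(\RR)$ has spectrum in $[0,b]$ for some $b<1$, and $E$ has no zeros with $\im z\ge0$. In that half-plane $|g|\le\|g\|_2$, and $g$ vanishes at infinity. The branch of $\log E$ vanishing at infinity lies in the Hardy space $H^2$ and has derivative in $L^2$. So $\log E\in\sH$. Also $\log E-g\in L^1$. We may therefore define
\begin{equation}\label{Zdef}
\bZ(E)=\exp\big(-p(\log E)\big),\qquad Z(E)=\exp\big(-\wX(\log E)\big).
\end{equation}
The first is a function of the Gaussian field and the second is a function of $X$. They depend continuously on $g\in L^2$, the first in norm and the second in probability. We shall use the standard facts that $f\mapsto\exp p(f)$ is holomorphic from $\sH$ to $L^2$, and that
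\begin{equation}\label{coherent}
\EE\,\exp p(f)\,\overline{\exp p(f')}=\exp\langle f,f'\rangle .
\end{equation}

\begin{lem}\label{lem:Z}
If $E\in\sE$, then $\bZ(E)\in\sC$ and $J\bZ(E)=Z(E)$.
\end{lem}

\begin{proof}
The absence of zeros is an open condition on $g$, so by continuity we may assume that $g\in\sB$. Then $\log E$ is a Schwartz function with integral zero, and $Z(E)=\prod_j1/E(x_j)$.

Suppose first that $\sup_\RR|g|<1$. Then $\bZ(1-\tau g)$ and $Z(1-\tau g)$ are holomorphic in $\tau$ on a disc of radius greater than one, the first in norm and the second almost surely. By \eqref{hk}, their Taylor coefficients are the two evaluations of $h_k(g)$. Setting $\tau=-1$ proves the claim.

In general, consider $E(\cdot+w)$ for $\im w>0$. The previous case applies when $\im w$ is large. The vector $\bZ(E(\cdot+w))$ is holomorphic in $w$, so it lies in $\sC$ for every $w$. Its image under $J$ is a holomorphic $L^2$-valued function, and so has a version with holomorphic paths. The paths of $\prod_j1/E(x_j+w)$ are also holomorphic. By the identity theorem the two agree for every $w$. Finally let $w\to0$.
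\end{proof}

\subsection{Interpolation}
For $\im\beta<-1$ define
$$
\theta_\beta(X)=\Pi(\bar\beta)/\Pi(\beta).
$$
This has modulus one, and it is a constant multiple of $\xi(\bar\beta)/\xi(\beta)$. The next proposition is where we use that the width of the band equals the density of $X$.

\begin{prop}\label{prop:key}
Let $\im\beta<-1$. Let $E=1+g$, where $g\in\sB$ and $|g(z)|\le\frac12$ for $\im z\ge-1$. Then there is a vector $V\in\sC$, which does not depend on the process $X$, such that $JV=\theta_\beta Z(E)$.
\end{prop}

\begin{proof}
Put $\alpha=\bar\beta$. For $\im z<0$ let
$$
E_z(x)=E(x)\,\frac{x-\beta}{x-z}.
$$
This function need not be entire, but \eqref{Zdef} still makes sense for it. By Lemma \ref{lem:xi}(i),
$$
Z(E_z)=Z(E)\,\xi(z)/\xi(\beta).
$$
Choose an entire function $\omega$ with $\omega(0)=1$ and
$$
\omega(z)\ll\exp\big(2\pi\max(0,-\im z)-|z|^{3/4}\big).
$$
One may take for $\hat\omega$ a suitable Gevrey bump function on $[0,1]$. For $0<\delta<\frac14$ set
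$$
K_\delta(z)=\frac{e\big((1-2\delta)(z-\alpha)\big)\,\omega\big(\delta(z-\alpha)\big)}{(z-\alpha)(z-\beta)},
$$
$$
V_\delta=\frac1{2\pi i}\int_{\im z=-1}\bZ(E_z)\frac{K_\delta(z)}{E(z)}\,dz,\qquad
v_\delta=\frac1{2\pi i}\int_{\im z=-1}Z(E_z)\frac{K_\delta(z)}{E(z)}\,dz .
$$
The proof has three steps.

\textbf{Step 1:} \emph{The norm of $V_\delta$ is bounded uniformly in $\delta$.} Let $\ell_z(x)=\log\frac{x-\beta}{x-z}$. By \eqref{frullani}, $\langle f,\ell_z\rangle=f(\bar z)-f(\alpha)$ for $f\in\sH\cap H^2$. So \eqref{coherent} gives
\begin{equation}\label{gram}
\EE\,\bZ(E_z)\overline{\bZ(E_{z'})}=c\,\frac{A(z)\overline{A(z')}}{\bar z'-z},\qquad A(z)=(z-\alpha)\overline{E(\bar z)},
\end{equation}
where $c$ depends only on $E$ and $\beta$. This holds for every $E\in\sE$. In particular $\|\bZ(E_z)\|\ll|z|$ for $\im z\le-1$, and the integral defining $V_\delta$ converges in norm.

For $z=s-i$ and $z'=s'-i$, the kernel $1/(\bar z'-z)=1/(s'-s+2i)$ defines a bounded operator on $L^2(\RR)$. On the same line $A(z)K_\delta(z)/E(z)\ll1/|z|$, uniformly in $\delta$. Hence $\|V_\delta\|\ll1$.

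\textbf{Step 2:} \emph{We have $V_\delta\in\sC$ and $JV_\delta=v_\delta$.} We move the contour down, after perturbing $E$ so that it has enough zeros. Fix $b\in(1-\delta,1)$ such that the spectrum of $g$ lies in $[0,b]$, and put
$$
E^\varepsilon(z)=E(z)+\varepsilon\,U(z),\qquad U(z)=\frac{e(bz)-1}{z}.
$$
For small $\varepsilon>0$ we have $|E^\varepsilon-1|\le\frac34$ on $\im z\ge-1$, so $E^\varepsilon\in\sE$. The zeros of $U$ are real, so the zeros of $E^\varepsilon$ are the solutions of $E/U=-\varepsilon$. After excluding countably many $\varepsilon$, they are simple and different from $\beta$. Define $V_\delta^\varepsilon$ and $v_\delta^\varepsilon$ with $E^\varepsilon$ in place of $E$.

For $\im z\le-1$ we have $g(z)\ll|e(bz)|\,|z|^{-2}$. Thus, as $|z|\to\infty$ in this half-plane,
$$
E^\varepsilon(z)=1+o(1)+(\varepsilon+o(1))\,\frac{e(bz)}z .
$$
For a large integer $m$, consider the rectangle
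$$
-(m+\tfrac12)/b\le\re z\le m/b,\qquad -m/b\le\im z\le-1 .
$$
On its vertical sides $e(bz)/z$ has argument in $[-\frac\pi4,\frac\pi4]$. On its bottom side $|e(bz)/z|$ is large. So $|E^\varepsilon(z)|\gg|e(bz)/z|$ on these three sides. Since $b>1-\delta$, on these sides we also have
$$
K_\delta(z)/E^\varepsilon(z)\ll\exp(-|\delta z|^{3/4}).
$$
By Step 1 and Lemma \ref{lem:xi}(ii), their contribution to both integrals tends to zero as $m\to\infty$, in norm for the first and almost surely for the second.

By the residue theorem, $V_\delta^\varepsilon$ is therefore a limit of finite linear combinations of the vectors $\bZ(E^\varepsilon_w)$, where $w=\beta$ or $E^\varepsilon(w)=0$. Likewise $v_\delta^\varepsilon$ is the limit of the same combinations of the $Z(E^\varepsilon_w)$. Now $E^\varepsilon_\beta=E^\varepsilon$, and at a zero $w$ we have
$$
E_w^\varepsilon(x)=E^\varepsilon(x)+(w-\beta)\frac{E^\varepsilon(x)-E^\varepsilon(w)}{x-w}.
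$$
The difference quotient lies in $L^2$ and has spectrum in $[0,b]$. So all these functions belong to $\sE$. Lemma \ref{lem:Z} gives $V_\delta^\varepsilon\in\sC$ and $JV_\delta^\varepsilon=v_\delta^\varepsilon$. As $\varepsilon\to0$, dominated convergence shows that $V_\delta^\varepsilon\to V_\delta$ in norm and $v_\delta^\varepsilon\to v_\delta$ in probability. This proves the claim.

\textbf{Step 3:} \emph{The limit of $v_\delta$.} For small $\delta$, move the contour in $v_\delta$ up to $\im z=1/\delta$, as Lemma \ref{lem:xi}(ii) permits. The only pole crossed is $z=\alpha$, so
$$
v_\delta=\frac{Z(E)}{\xi(\beta)}\bigg(\frac{\xi(\alpha)}{(\alpha-\beta)E(\alpha)}+\frac1{2\pi i}\int_{\im z=1/\delta}\xi(z)\frac{K_\delta(z)}{E(z)}\,dz\bigg).
$$
For $z=(s+i)/\delta$ we have $K_\delta(z)\ll\delta^2|e(z)|\exp(-|s|^{3/4})$. Since $|\xi(z)e(z)|=|\xi(\bar z)|$, the remaining integral tends to zero in probability by Lemma \ref{lem:xi}(iii). Thus $v_\delta\to c'\theta_\beta Z(E)$ in probability, where $c'\ne0$ depends only on $E$ and $\beta$.

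By Steps 1 and 2, the vectors $V_\delta$ converge weakly along some sequence $\delta\to0$ to an element $c'V$ of $\sC$. This choice does not involve $X$. Along that sequence $v_\delta=JV_\delta$ converges weakly to $c'JV$. Hence $JV=\theta_\beta Z(E)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pp}}
Let $X_0$ be the sine process, which has density one. By Appendix \ref{app} everything above applies to $X_0$, and its evaluation map $J_0$ is an isometry.

The vectors $\bZ(E)$ of Proposition \ref{prop:key} span a dense subspace of $\sC$. Indeed they include $\bZ(1-\tau g)$ for every $g\in\sB$ and all small $\tau$, and the Taylor coefficients of this function are the $h_k(g)$. Since $|\theta_\beta|=1$, the proposition shows that $M_\beta=J_0^{-1}\theta_\beta J_0$ is an isometry of $\sC$ into itself. It sends $\bZ(E)$ to $V$. As $V$ does not depend on the process, we also have
$$
JM_\beta=\theta_\beta J,
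$$
first on the vectors $\bZ(E)$ and then on $\sC$ by continuity.

Fix $\beta_1,\dots,\beta_n$ and put $\Theta=(\theta_{\beta_1},\dots,\theta_{\beta_n})$. For a polynomial $Q$, let $W=Q(M_{\beta_1},\dots,M_{\beta_n})1$. Then $JW=Q(\Theta(X))$ and $J_0W=Q(\Theta(X_0))$. Therefore
$$
\EE|Q(\Theta(X))|^2\le\|W\|^2=\EE|Q(\Theta(X_0))|^2 .
$$
Multiplying by a monomial does not change either side, so the inequality holds for every trigonometric polynomial on the $n$-torus. By uniform approximation it holds for every continuous $Q$. Thus the law of $\Theta(X)$ is dominated by the law of $\Theta(X_0)$. Both are probability measures, so they are equal.

Finally, $\Pi(\bar\beta)$ is antiholomorphic in $\beta$, so $\partial_\beta\log\theta_\beta=-\Pi'(\beta)/\Pi(\beta)$. The values of $\theta_\beta$ on a countable dense set therefore determine $\Pi'/\Pi$, and hence the configuration. They give a Borel injection on the set of configurations satisfying \eqref{Sbound}. It follows that $X$ and $X_0$ have the same law. \qed

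\section{From Dirichlet polynomials to zeros}

\subsection{The diagonal and the explicit formula}

\begin{lem}\label{lem:diag}
For $F\in\sA$ we have $\sum_m|a_{F,T}(m)|^2/m\to\|F\|^2$.
\end{lem}

\begin{proof}
The sum is the mean square of $F_T$ when the numbers $\ell^{-it}$, for primes $\ell$, are replaced by independent uniform variables on the unit circle. Then $P_g$ becomes a sum of independent centered terms $Y_\ell(g)$, one for each prime. These are uniformly $o(1)$ and satisfy $\EE\,Y_\ell(f)Y_\ell(g)=0$. By the prime number theorem,
$$
\sum_\ell\EE\,Y_\ell(f)\overline{Y_\ell(g)}=\frac1{L^2}\sum_m\frac{\Lambda(m)^2}m\hat f(u_m)\overline{\hat g(u_m)}\to\langle f,g\rangle .
$$
All joint cumulants of order at least three thus tend to zero, and the joint moments converge to those of the Gaussian field.
\end{proof}

For $g\in\sS_+$ and $s\in\mathbb C$ put
$$
g^\sharp(s)=g\Big(\frac{(s-\frac12-it)L}{2\pi i}\Big)=\int\hat g(u)\,T^{u(s-1/2-it)}\,du .
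$$
The explicit formula states, unconditionally, that
\begin{equation}\label{explicit}
P_g(t)=\sum_\rho g^\sharp(\rho)-g^\sharp(1),
\end{equation}
where $\rho$ runs over all zeros of $\zeta$ with multiplicity. If $g$ has spectrum in $[\eta,\infty)$ with $\eta>0$, the trivial zeros contribute $O_\eta(\|\hat g\|_1T^{-\eta})$.

Let $h_k^*$ be the value of $h_k(g)$ when $p(f)$ is taken to be $\sum_\rho f^\sharp(\rho)$. Since $(g^r)^\sharp=(g^\sharp)^r$, the pole multiplies the generating series \eqref{hk} by $1-\tau g^\sharp(1)$. So for $k\ge1$,
\begin{equation}\label{onepole}
h_k(g)_T=h_k^*-g^\sharp(1)\,h_{k-1}^* .
\end{equation}
The pole occurs to the first power only, however large $k$ is. For $g\in\sB$ with spectrum in $[0,b]$, $b<1$, we have $g^\sharp(1)\ll T^{b/2}(1+|t|)^{-1}$. On RH we have $h_k^*\ll L^k$ for $|t|\le T$. In particular $F_T(0)=o(T^{1/2})$ for every $F\in\sA$, whatever the length of $F_T$.

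We use Fujii's theorem \cite{Fu}, \cite[Sec.~9.25]{Ti}. If $\Delta(t)$ is the error term in the Riemann--von Mangoldt formula, then for fixed $k$ and $0\le h\le1$,
\begin{equation}\label{fujii}
\frac1T\int_0^T|\Delta(t+h)-\Delta(t)|^{2k}dt\ll_k\log^k(3+hL).
\end{equation}
Combine this, for $|m|\le T$, with the trivial bound for the number of zeros in a unit interval when $|m|>T$. We get
\begin{equation}\label{moments}
\EE\,\#(X_T\cap[m,m+1])^k\ll_k\log^k(2+|m|),
\end{equation}
uniformly in $m$ and in large $T$. So sums of Schwartz functions over $X_T$ have bounded moments of every order, and their tails are uniformly small.

On RH, the last term of \eqref{onepole} has mean square $O(T^{b-1}L^{2k})$ on $[0,T]$. By \eqref{moments} the trivial zeros are negligible. We conclude that, on RH,
\begin{equation}\label{transfer}
\frac1T\int_0^T|F_T(t)|^2dt=\EE|F(X_T)|^2+o(1)\qquad(F\in\sA).
\end{equation}

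\subsection{The Riemann Hypothesis}
The next lemma is in the spirit of Bettin and Gonek \cite{BG}, who deduced RH from Farmer's conjecture \cite{Fa} on long mollifiers.

\begin{lem}\label{lem:RH}
Suppose that $\int_0^T|F_T(t)|^2dt\ll_FT$ for every $F\in\sA$. Then RH is true.
\end{lem}

\begin{proof}
Suppose that $\rho_0=\frac12+\kappa+i\gamma_0$ is a zero of multiplicity $m_0$, with $\kappa>0$ and $\gamma_0>0$. Fix $k>2/\kappa$, and let $T$ run through large integers.

The functions $g$ with $\hat g$ smooth and supported in $[\frac14,\frac34]$ form a Fr\'echet space. On it, the maps $g\mapsto h_k(g)_T\in L^2([0,T],dt/T)$ are continuous homogeneous polynomials of degree $k$, and they are pointwise bounded. By Baire's theorem and polarization there is an $M$ such that
\begin{equation}\label{baire}
\frac1T\int_0^T|h_k(g)_T|^2dt\ll\|\hat g\|_{C^M}^{2k},
\end{equation}
uniformly in $g$ and $T$. We may therefore let $g$ depend on $T$.

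Choose a polynomial $q$ with $q(\kappa)=1$ that vanishes at $s-\frac12-i\gamma_0$ for $s=1$ and for every nontrivial zero $s\ne\rho_0$ with $|\im s-\gamma_0|\le20$. Let $W(u)$ be the result of applying $q(-L^{-1}d/du)$ to the normal density with mean $\frac12$ and variance $1/(200L)$. Then
$$
\int_\RR W(u)T^{uz}du=q(z)\,T^{z/2+z^2/400}.
$$
Let $\hat g$ be $W$ times a fixed smooth cutoff, supported in $[\frac14,\frac34]$ and equal to $1$ on $[\frac38,\frac58]$. Then $\|\hat g\|_{C^M}\ll L^{O(1)}$. The normal density is a multiple of $L^{1/2}T^{-100(u-1/2)^2}$. Integrating the discarded part of $W$ by parts twice, we find for $0\le\re s\le1$ that
$$
g^\sharp(s)=q(z)\,T^{z/2+z^2/400}+O\big((1+|z|)^{-2}\big),\qquad z=s-\tfrac12-it .
$$

Let $|t-\gamma_0|\le1/T$. At the pole and at the nearby zeros other than $\rho_0$ we have $q(z)\ll1/T$, so these terms are $O(1)$. At the more distant zeros, the power of $T$ has modulus at most $T^{-(\im z)^2/800}$. Hence
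$$
|g^\sharp(1)|+\sum_{\rho\ne\rho_0}|g^\sharp(\rho)|\ll1,\qquad\text{while}\qquad|g^\sharp(\rho_0)|\gg T^{\kappa/2}.
$$
By \eqref{explicit}, $P_{g^r}(t)=m_0\,g^\sharp(\rho_0)^r+O(1)$ for $r\le k$. So
$$
h_k(g)_T\sim\binom{m_0+k-1}{k}g^\sharp(\rho_0)^k .
$$
The left side of \eqref{baire} is then $\gg T^{k\kappa-2}$, and the right side is $L^{O(1)}$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zeta}}
Assume (a). The quantity $|F(X_T)|^2$ is a constant plus a finite combination of sums of the kind in \eqref{GUE}. Its mean therefore tends to $\EE|F(X_0)|^2=\|F\|^2$. Now \eqref{transfer} and Lemma \ref{lem:diag} give (b). Clearly (b) implies (c).

Assume (c). By Lemmas \ref{lem:diag} and \ref{lem:RH}, RH is true. By \eqref{moments} the processes $X_T$ are tight. Let $X$ be their limit in distribution along any sequence $T\to\infty$ for which a limit exists. Again by \eqref{moments}, the counts of $X$ have moments of all orders, and the means of all correlation sums with Schwartz test functions converge to those of $X$.

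Translating $X_T$ by a fixed amount changes its law by $O(1/(TL))$ in total variation, so $X$ is translation invariant. By \eqref{fujii} and the Riemann--von Mangoldt formula,
$$
\EE\big|\#(X\cap(0,R])-R\big|^2\ll\log(3+R).
$$
So $X$ has density one. By (c), \eqref{transfer} and Lemma \ref{lem:diag}, it satisfies \eqref{hyp}. Theorem \ref{thm:pp} shows that $X$ is the sine process. As this holds for every subsequential limit, \eqref{GUE} follows. \qed

\section{Concluding Remarks}

The Alternative Hypothesis process of \cite{LR} already violates the identity of Theorem \ref{thm:pp} at $k=2$. Its complement in the underlying half-integer lattice has the same law. For $g\in\sB$, the sums of $g$ and $g^2$ over the whole lattice vanish. So passing to the complement turns $h_2(g)=\frac12(p(g)^2+p(g^2))$ into the sum over distinct indices $\frac12(p(g)^2-p(g^2))$. By \cite[Lemma 4.6]{LR}, the latter has the same mean square as it does for the sine process. Computing a third cumulant of the sine process then gives
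$$
\EE|h_2(g)(X)|^2=\|h_2(g)\|^2-\int_1^2(u-1)\,|(\hat g*\hat g)(u)|^2du .
$$
On the arithmetic side, distinct indices lead to a combination of the shape $\Lambda*\Lambda+\Lambda\log$, as in Selberg's formula. Repeated indices lead to $\Lambda*\Lambda-\Lambda\log$, which is sensitive to parity.

No fixed $K$ is enough in Theorem \ref{thm:pp}. For $F\in\sA_K$, the correlation sums making up $|F(X)|^2$ have spectrum in $[-K,K]$ in each variable. By \cite[Lemma 4.6]{LR}, a randomly translated discrete sine process with step $1/(2K)$ satisfies the identity on all of $\sA_K$.

We leave two questions open. Does Theorem \ref{thm:pp} fail for every band $(0,b)$ with $b<1$? Is there a process of density one, other than the sine process, that satisfies \eqref{hyp} with $C_K=C^K$?

\appendix

\section{The Bernstein--Szeg\H{o} identity for the sine process}\label{app}

We prove the first assertion of Theorem \ref{thm:pp}. The identity for finite matrices is classical, and the proof by Schur functions follows the method of Bump and Diaconis \cite{BD}.

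Let $e(x_j/N)$, with $-N/2\le x_j<N/2$, be the eigenvalues of a Haar distributed matrix in $U(N)$. For $g\in\sB$ put
$$
g_N(x)=\sum_{m\in\mathbb Z}g(x+mN)=\frac1N\sum_{0<m<N}\hat g(m/N)\,e(mx/N).
$$
For small $\tau$ we can write $1-\tau g_N(x)=\prod_{i=1}^N(1-a_ie(x/N))$ with all $|a_i|<1$. Define $b_1,\dots,b_N$ in the same way from $f\in\sB$ and a small $\upsilon$. The Cauchy identity and the orthonormality of the Schur functions $s_\lambda$ on $U(N)$ give
$$
\EE\prod_{j=1}^N\frac1{(1-\tau g_N(x_j))\,\overline{(1-\upsilon f_N(x_j))}}
=\sum_{\lambda}s_\lambda(a)\overline{s_\lambda(b)},
$$
where $\lambda$ has at most $N$ parts. There are only $N$ variables $a_i$, so this restriction can be dropped. A second use of the Cauchy identity shows that the sum equals
$$
\prod_{i,l}\frac1{1-a_i\bar b_l}=\exp\Big(\sum_{m\ge1}m\,c_m\bar d_m\Big),
$$
where $c_m$ and $d_m$ are the Fourier coefficients of $-\log(1-\tau g_N)$ and $-\log(1-\upsilon f_N)$.

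Compare the coefficients of $\tau^k\bar\upsilon^l$ and let $N\to\infty$. The correlation functions of the $x_j$ are bounded by $1$ and converge pointwise to those of the sine process. Also $g_N(x)\ll(1+x^2)^{-1}$ for $|x|\le N/2$, and likewise for $f_N$. So the coefficient on the left tends to $\EE\,h_k(g)(X_0)\overline{h_l(f)(X_0)}$. On the right, convergence of Riemann sums shows that the exponent tends, coefficient by coefficient, to
$$
\sum_{r,s\ge1}\frac{\tau^r\bar\upsilon^s}{rs}\langle g^r,f^s\rangle .
$$
By \eqref{hk} and \eqref{coherent}, the limit on the right is the Gaussian inner product of $h_k(g)$ and $h_l(f)$. Hence $\EE|F(X_0)|^2=\|F\|^2$ for all $F\in\sA$. \qed

\end{document}
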